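\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1}\ \ {\em #2}\medskip}
\newcommand{\pf}{\noindent{\em Proof}:\ \ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Uniqueness and Non-uniqueness of Stationary Solutions for a Free Boundary Problem Modelling Tumor Growth with Large Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary solutions of the free boundary model of a nonnecrotic tumor, with general consumption and proliferation rates, without assuming that they are symmetric or close to a ball. We prove that if the surface tension coefficient $\gamma$ exceeds a constant depending only on the data, then in the plane the radial solution is the only stationary solution, up to translations. No assumption is made on the size, shape or topology of the tumor. In every dimension $n\ge3$ we prove the same assertion for all star-shaped tumors. We also show that some geometric hypothesis is necessary in high dimensions: for $n\ge6$ and every large $\gamma$ there is a stationary tumor made of three nearly round lobes joined by thin necks.
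\end{abstract}

\section{Introduction}

Our purpose is to determine, for large $\gamma$, the solutions $(\sigma,p,\Omega)$ of the free boundary problem
\begin{align}
\Delta\sigma&=f(\sigma) &&\text{in }\Omega,\label{1.1}\\
-\Delta p&=g(\sigma) &&\text{in }\Omega,\\
\sigma&=\bar\sigma &&\text{on }\pa\Omega,\label{1.3}\\
p&=\gamma\kappa &&\text{on }\pa\Omega,\\
\pa_\nu p&=0 &&\text{on }\pa\Omega.\label{1.5}
\end{align}
Here $\Omega\subset\R^n$, $n\ge2$, is an unknown bounded connected open set with smooth boundary. We denote by $\nu$ its outward unit normal and by $\kappa$ the average of its principal curvatures, positive for balls. The functions $\sigma\ge0$ and $p$ are smooth in $\overline\Omega$, and $\bar\sigma,\gamma$ are positive constants.

The problem describes the dormant states of a tumor in the model that goes back to Greenspan \cite{Gr} and Byrne and Chaplain \cite{BC}. The tumor occupies $\Omega$, $\sigma$ is the nutrient concentration, $p$ is the pressure and $\gamma$ is the surface tension coefficient. In the evolution problem, \eqref{1.1} becomes $c\pa_t\sigma=\Delta\sigma-f(\sigma)$ and the boundary moves with normal velocity $-\pa_\nu p$. The dormant states do not depend on $c$. As in \cite{Cui09}, we assume:
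\begin{itemize}
\item[$(A1)$] $f\in C^\infty[0,\infty)$, $f'>0$ and $f(0)=0$;
\item[$(A2)$] $g\in C^\infty[0,\infty)$, $g'>0$ and $g(\tilde\sigma)=0$ for some $\tilde\sigma>0$;
\item[$(A3)$] $\tilde\sigma<\bar\sigma$.
\end{itemize}

Let us recall what is known. There is exactly one radial solution $(\sigma_s,p_s,B_{R_s})$, and $R_s$ does not depend on $\gamma$. This is due to Friedman and Reitich \cite{FR99} for linear rates and to Cui \cite{Cui05} in general. Branches of non-radial solutions bifurcate from it at a sequence of values of $\gamma$ tending to zero \cite{FR01,FF,CE07}, and their local structure was examined in \cite{FH08,ZS}. Stability under small non-radial perturbations was studied by Friedman and Hu \cite{FH06} for linear rates and by Cui and Escher \cite{CE08} for $c=0$. For general rates and small $c>0$, Cui \cite{Cui09} proved that the ball is asymptotically stable modulo translations when $\gamma$ is above a threshold $\gamma_*$, and unstable when $\gamma$ is below it.

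These results concern radial tumors or a small neighborhood of the ball. They leave open the global question: does strong surface tension force a dormant tumor to be spherical? Our main results are as follows.

\stm{Theorem 1.1}{Let $n=2$. There exists $\gamma^\sharp=\gamma^\sharp(f,g,\bar\sigma)$ such that for $\gamma>\gamma^\sharp$ every solution of \eqref{1.1}--\eqref{1.5} is a translate of $(\sigma_s,p_s,B_{R_s})$.}

We call $\Omega$ {\em star-shaped} if, for some choice of the origin, $\Omega=\{r\omega:0\le r<\rho(\omega),\ \omega\in\mathbb S^{n-1}\}$ with $\rho$ smooth and positive. No bound on $\rho$, $1/\rho$ or their derivatives is imposed.

\stm{Theorem 1.2}{Let $n\ge3$. There exists $\gamma^\sharp=\gamma^\sharp(n,f,g,\bar\sigma)$ such that for $\gamma>\gamma^\sharp$ every solution of \eqref{1.1}--\eqref{1.5} with $\Omega$ star-shaped is a translate of $(\sigma_s,p_s,B_{R_s})$.}

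\stm{Theorem 1.3}{Let $n\ge6$. For every sufficiently large $\gamma$, \eqref{1.1}--\eqref{1.5} has a solution such that $\pa\Omega$ is a hypersurface of revolution, diffeomorphic to a sphere, with $\kappa>0$, and $\Omega$ is not a ball. As $\gamma\to\infty$, $\Omega$ converges along subsequences to a chain of three tangent balls with radii $R_1,R_0,R_1$, where $0<R_1<R_s<R_0$.}

\noindent{\bf Remark 1.1}.\ \ By Theorems 1.1 and 1.2, for large $\gamma$ the state whose stability is proved in \cite{CE08,Cui09} is the only dormant state in the respective class. The bifurcation results show that $\gamma$ cannot be taken arbitrary. Multiplying $g$ by a constant is equivalent to dividing $\gamma$ by it, so the theorems also apply to a fixed $\gamma$ and a small proliferation intensity. Our proofs give no numerical value of $\gamma^\sharp$. We do not know whether star-shapedness can be dropped when $n=3,4,5$.

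\medskip
Formally, $\gamma=\infty$ gives constant mean curvature, and Alexandrov's theorem \cite{Al} gives a ball. But nothing is known a priori about the diameter, perimeter or curvature of $\Omega$. Moreover, $\kappa$ is the trace of a solution of a Neumann problem in $\Omega$, which may change by a definite amount across a thin neck however small its source is. Theorem 1.3 shows that this really happens. Rigidity theorems for other nonlocal perturbations of the constant mean curvature equation can be found in \cite{DNV,Ni}. The idea of joining spheres by catenoids subject to a balance of forces is due to Kapouleas \cite{Ka}, and del Pino, Frank and Musso \cite{PFM} used it to construct a two-lobed equilibrium of the liquid drop model. In our construction the lobes have different curvatures, and the forces are balanced by the flow of cells through the necks.

Section 2 reduces the problem and proves uniqueness near the ball, uniformly in $\gamma$. Section 3 contains local estimates in the plane, which we use in Section 4 to prove Theorem 1.1. Section 5 gives a curvature estimate for star-shaped solutions, from which Theorem 1.2 is deduced in Section 6. Theorem 1.3 is proved in Section 7.

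\section{Reduction of the problem}

From now on $c$ and $C$ denote positive constants independent of $\gamma$ and of the solution, and $\alpha>0$ is a small fixed H\"older exponent. We pass to subsequences without comment, and often omit the index of a sequence. Put
$$
\mu=\frac{n-1}{\gamma},\qquad h=\mu p,\qquad H=(n-1)\kappa,\qquad G=\max_{[0,\bar\sigma]}|g|.
$$
The equations for the pressure become
\begin{equation}\label{h}
-\Delta h=\mu g(\sigma)\ \text{ in }\Omega,\qquad h=H,\quad \pa_\nu h=0\ \text{ on }\pa\Omega.
\end{equation}

\stm{Lemma 2.1}{Every solution satisfies $\sigma\le\bar\sigma$ and
\begin{equation}\label{basic}
\sigma(x)\le Ce^{-c\,{\rm dist}(x,\pa\Omega)},\qquad \int_\Omega g(\sigma)=0,\qquad {\rm diam}\,\Omega\ge c.
\end{equation}
Moreover, for every $\varphi\in C^2(\R^n)$,
\begin{equation}\label{green}
\int_\Omega\big(h\Delta\varphi+\mu g(\sigma)\varphi\big)=\int_{\pa\Omega}\big(\Delta\varphi-D^2\varphi(\nu,\nu)\big).
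\end{equation}}

\pf The maximum principle gives $\sigma\le\bar\sigma$. Hence $f(\sigma)\ge k^2\sigma$ for some fixed $k>0$, and comparison with a multiple of $\sum_i\cosh k(y_i-x_i)$ in the largest ball about $x$ gives the decay. Integrating \eqref{h} gives $\int g(\sigma)=0$, so $\sigma\le\tilde\sigma$ somewhere. If $\Omega$ lies in a ball of radius $R$, then $\sigma\ge\bar\sigma-f(\bar\sigma)R^2/(2n)$, which bounds $R$ from below. Finally, both sides of \eqref{green} equal $\int_{\pa\Omega}H\pa_\nu\varphi$. \eop

Let $\sigma_R$ solve \eqref{1.1}, \eqref{1.3} in $B_R$, and set $\cG(R)=\int_{B_R}g(\sigma_R)$. By scaling and comparison, $\cG(R)/R^n$ is continuous and strictly decreasing. It vanishes at $R_s$. Thus a solution whose domain is a ball is a translate of $(\sigma_s,p_s,B_{R_s})$.

\stm{Lemma 2.2}{Let $\Omega_j$ be domains of solutions with $\gamma_j\to\infty$. If suitable translates and dilates of $\Omega_j$ converge to the unit ball in $C^{1,\alpha}$, then $\Omega_j$ is a ball for large $j$.}

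\pf Choose the origin and $R=R_j$ so that $\Omega_j$ has the volume and barycenter of $B_R$, and write $\pa\Omega_j=\{r=R(1+\rho_j(\omega))\}$. By \eqref{basic}, $c\le R\le C$. The estimates for the Neumann problem in $C^{1,\alpha}$ domains show that $h_j$ differs from a constant by $O(\mu_j)$ in $C^\alpha$. Comparison with inscribed and circumscribed spheres shows that this constant is $(n-1)/R+o(1)$. By the Schauder estimates, $\|\rho_j\|\to0$, where $\|\cdot\|$ is the $C^{2,\alpha}$ norm.

Pull the equations back to $B_R$ by a diffeomorphism that is $O(\|\rho_j\|)$-close to the identity in $C^{2,\alpha}$. Then $\sigma_j=\sigma_R+O(\|\rho_j\|)$. Up to a constant, $p_j$ is determined by a Neumann problem that does not contain $\gamma$. It therefore differs from a radial function by $O(\|\rho_j\|)$ in $C^\alpha$, uniformly in $j$. Expanding the curvature in $p=\gamma\kappa$, we get
$$
(\Delta_\omega+n-1)\rho_j={\rm const}+O\big((\gamma_j^{-1}+\|\rho_j\|)\|\rho_j\|\big)\quad\text{in }C^\alpha .
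$$
By our normalization, the components of $\rho_j$ along the spherical harmonics of degree $0$ and $1$ are $O(\|\rho_j\|^2)$. On the remaining harmonics $\Delta_\omega+n-1$ is invertible. Hence $\|\rho_j\|\le o(1)\|\rho_j\|$, and $\rho_j=0$. \eop

\section{Local estimates in the plane}

In Sections 3 and 4 we take $n=2$. We multiply lengths by $\eps=\gamma^{-1/3}$ and divide $h$ by $\eps$. The problem becomes
$$
\eps^2\Delta\sigma=f(\sigma),\quad -\Delta h=g(\sigma)\ \text{ in }\Omega;\qquad \sigma=\bar\sigma,\quad h=\kappa,\quad \pa_\nu h=0\ \text{ on }\pa\Omega .
$$
By \eqref{basic}, as $\gamma\to\infty$ we have $g(\sigma)\to g(0)<0$ at any fixed distance from $\pa\Omega$. Let $M=\max_{\overline\Omega}h>0$ and $w=M-h$. With $q=G$,
\begin{equation}\label{w}
w\ge0,\quad|\Delta w|\le q\ \text{ in }\Omega;\qquad \pa_\nu w=0,\quad\kappa=M-w\ \text{ on }\pa\Omega.
\end{equation}
The next two lemmas use only \eqref{w}, and their constants do not depend on $M$ or $q$. They are invariant under dividing lengths by $r$ and replacing $(w,M,q)$ by $(rw,rM,r^3q)$.

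\stm{Lemma 3.1}{For each $K\ge2$ there are $\eta_K,C_K>0$ with the following property. Suppose that
$$
B_r(z_0)\subset\Omega,\qquad z_1\in\overline B_r(z_0),\qquad m:=w(z_1)+qr^2\le\eta_K/r .
$$
Let $z_0+\ell(\theta)e^{i\theta}$ be the first point of $\pa\Omega$ on the ray from $z_0$ in direction $\theta$, and let $U=\{z_0+se^{i\theta}:0\le s<\min(\ell(\theta),Kr)\}$. Then $(z-z_0)\cdot\nu\ge r/2$ at every such first point $z$ with $\ell\le Kr$, and
\begin{equation}\label{harn}
\sup_Uw\le C_K\big(\inf_Uw+qr^2\big)\le C_Km .
\end{equation}
If the disc touches $\pa\Omega$, then, in units where $r=1$, $w/m$ is bounded in $C^{1,\alpha}(\overline U)$ and $\ell$ is bounded in $C^{2,\alpha}$ on $\{\ell\le K\}$, by constants depending only on $K$.}

\pf We may take $r=1$ and $z_0=0$. Assume first that $z_1=0$, and set $v=\log(w+m)$. As in Moser's proof of the Harnack inequality, test the equation with $\zeta^2/(w+m)$, where $\zeta\in C_c^1(\R^2)$. Since $q\le m$ and $\pa_\nu w=0$, we get
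$$
\int_\Omega\zeta^2|\nabla v|^2\le4\int|\nabla\zeta|^2+2\int\zeta^2 .
$$
So $\int_{\Omega\cap B_{2K}}|\nabla v|^2\le C_K$, whatever the shape of $\Omega$. By the interior Harnack inequality, $v\le\log(Cm)$ in $B_{1/2}$.

Call $R\in[1,2K]$ admissible if $z\cdot\nu\ge\frac12$ at all first points with $\ell\le R$. Then $\min(\ell,R)$ is Lipschitz with constant $2R^2$. So $U_R=\{s<\min(\ell,R)\}$ is a bi-Lipschitz image of the unit disc $D$, with constants depending only on $K$. The Lebedev--Milin inequality (see \cite{OPS}),
$$
\log\Big(\frac1{2\pi}\int_{\pa D}e^v\Big)\le\frac1{2\pi}\int_{\pa D}v+\frac1{4\pi}\int_D|\nabla v|^2,
$$
together with the Poincar\'e inequality, gives $\int_{\pa U_R}w\le C_Km$.

From a first point with $\ell\le R$, follow $\pa\Omega$ in the direction of decreasing $\ell$ until $\ell'=0$. There $z\cdot\nu=\ell\ge1$. Along the arc we have $d(z\cdot\nu)=\kappa|z|\,d|z|$ and $\kappa\ge-w$. Hence at the starting point
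$$
z\cdot\nu\ge1-2KC_Km\ge\tfrac34,
$$
provided $\eta_K$ is small. This improvement and the lower semicontinuity of $\ell$ show that the admissible set is relatively open. It contains $1$. It is also closed, because a first point at which $|z|$ is not critical on $\pa\Omega$ is a limit of first points closer to $0$. Thus $2K$ is admissible. Now \eqref{harn} is the Harnack inequality for the Neumann problem in the Lipschitz domain $U_{2K}$.

For general $z_1$, consider the discs $B_\tau(z_\tau)\subset B_1$ with $z_\tau=(1-\tau)z_1$, $0<\tau\le1$. Their closures contain $z_1$. The function $e(\tau)=\tau(w(z_\tau)+q\tau^2)$ is continuous and tends to $0$ with $\tau$. Whenever $e(\tau)$ is at most the threshold just found, \eqref{harn} gives $e(\tau)\le C_Km$. After decreasing $\eta_K$, $e$ therefore never reaches that threshold, and the first case applies with $\tau=1$.

At a touching point $\kappa\le1$, so $M\le C_K$ and $\kappa$ is bounded on $\pa\Omega\cap\pa U$. Using the result for $K+1$, elliptic estimates give first the bound for $w$ and then the bound for $\ell$. \eop

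For $z\in\pa\Omega$ let $\rho(z)$ be the radius of the largest disc in $\Omega$ tangent to $\pa\Omega$ at $z$. A {\em channel} is a set $\{x\in I,\ b(x)<y<u(x)\}\subset\Omega$ such that the graphs of $b$ and $u$ lie in $\pa\Omega$. Its width is $a=u-b$.

\stm{Lemma 3.2}{Given $\delta>0$ and $K\ge2$, there are $\eta,C'>0$ with the following property. Let $z\in\pa\Omega$, $r=\rho(z)$ and $r(M+w(z)+qr^2)\le\eta$. In coordinates with $z=0$ and $\nu(z)=(0,1)$, there is a channel over $(-Kr,Kr)$ such that $u(r\,\cdot)/r$ and $b(r\,\cdot)/r$ are $\delta$-close in $C^{2,\alpha}$ to $0$ and $-2$. In this channel
$$
r|\nabla w|\le\delta w(z)+C'qr^2 .
$$}

\pf Take $r=1$ and a sequence of counterexamples with $\eta\to0$ and $C'\to\infty$. Lemma 3.1 applies to the maximal disc for every $K$, and shows that $\kappa\to0$ locally in $C^\alpha$ on the curves of first points. These curves therefore converge locally in $C^{2,\alpha}$ to complete lines, which are seen from the center in disjoint open half-circles of directions. One of them is $y=0$. There is at most one other, and it must be parallel to the first. By maximality of the disc, it exists and is $y=-2$.

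So it must be the gradient estimate that fails. Since $|\nabla w|\le C_K(w(z)+q)$, this forces $q/w(z)\to0$. Then $w/w(z)$ converges locally in $C^1$ to a nonnegative harmonic function in the strip with zero Neumann data. By reflection and Liouville's theorem it is constant, a contradiction. \eop

\stm{Lemma 3.3}{If $\gamma_j\to\infty$ and no $\Omega_j$ is a disc, then $M_j\to0$.}

\pf Suppose $M\ge c$. Let $z_1$ be a maximum point of $h$ and $z$ a nearest point of $\pa\Omega$. If $z_1$ is interior, then $g(\sigma(z_1))\ge0$. So in all cases $|z-z_1|\le C\eps$ by \eqref{basic}. Note that $w(z_1)=0$ and $|z-z_1|\le\rho(z)$.

{\em Step 1.} We claim that $\rho(z)\to0$. Otherwise apply Lemma 3.1 to a disc of small fixed radius tangent at $z$. On its closure $w$ converges in $C^1$ to a function satisfying $w\ge0$, $\Delta w=g(0)<0$ and $w(z)=\pa_\nu w(z)=0$. This contradicts Hopf's lemma.

Put $r=\rho(z)$. Lemma 3.1 now applies for every $K$ with $m=qr^2$. It gives $w\le C_Kqr^2$ and $|\nabla w|\le C_Kqr$ in $U$. In particular $Mr\le1+o(1)$. If $Mr\to\beta>0$, then in units of $r$ the curvature of the curve of first points through $z$ tends to $\beta$. For $K$ large this curve closes up inside $B_{Kr}(z_0)$, so $\Omega=U$. Then $\Omega/r$ converges in $C^2$, after translation, to a disc, and this contradicts Lemma 2.2. Hence $Mr\to0$.

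{\em Step 2.} Rescale so that $M=1$. Then $q\le C$ and $r\to0$. By Lemma 3.2 there is a channel near $z=0$ with $u(0)=u'(0)=0$, $a_0:=a(0)\to0$ and $b'(0)\to0$. After a reflection, $a'(0)\le0$. On the section $x=0$ we have $w\le Ca_0^2$ and $|\nabla w|\le Ca_0$.

Let $[0,X)$ be the maximal interval over which the channel extends with
\begin{equation}\label{boot}
|u'|,|b'|<\tfrac1{10},\qquad w<\tfrac16\sqrt{a_0/a}.
\end{equation}
Since $u''=-(1-w)(1+u'^2)^{3/2}$ and $b''=(1-w)(1+b'^2)^{3/2}$, we have $a''\le-2+\frac12\sqrt{a_0/a}$. So $a'<0$ for small $x>0$. As long as $a'<0$, multiplying by $2a'$ and integrating gives
$$
a'^2\ge4(a_0-a)-2\sqrt{a_0}\,(\sqrt{a_0}-\sqrt a)\ge a_0-a .
$$
Thus $a'<0$ on all of $(0,X)$, and the inequality holds there. Using $a$ as the variable of integration, we get
$$
X\le\int_0^X\!\sqrt{\frac{a_0}a}\,dx\le\pi\sqrt{a_0},\qquad
\Lambda(x):=\int_0^x\frac{|a'|+\sqrt{a_0}}a\le C\Big(1+\log\frac{a_0}{a(x)}\Big).
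$$
As $|u''|+|b''|\le C\sqrt{a_0/a}$, it follows that $|u'|\le C\sqrt{a_0}$, $|b'|=o(1)$ and $|b'|\le|a'|+C\sqrt{a_0}$.

{\em Step 3.} At each point of the upper wall we have $\rho\le a\le a_0$ and $\rho w\le a_0$, so Lemma 3.2 applies there. Let $\bar w(x)$ be the mean of $w$ over the vertical section. For any fixed small $\delta$, the oscillation of $w$ on this section is at most $C\delta\bar w+C_\delta a^2$.

Let $Q(x)=\int_b^uw_x\,dy$. The Neumann condition gives $Q'=\int_b^u\Delta w\,dy$. Hence $|Q|\le Ca_0^2+Ca_0X\le Ca_0^{3/2}$. From
$$
a\bar w'=Q+u'\big(w(x,u)-\bar w\big)-b'\big(w(x,b)-\bar w\big)
$$
we obtain $\bar w'\le C\Lambda'(\delta\bar w+C_\delta a_0)$. For $\delta$ small and fixed, Gronwall's inequality gives $\bar w\le C_\delta a_0e^{C\delta\Lambda}$, and so $w\le Ca_0\sqrt{a_0/a}$.

Thus \eqref{boot} holds on $[0,X)$ with strictly smaller constants. If $a(X-)>0$, Lemma 3.2 extends the channel past $X$, contrary to maximality. So $a(X-)=0$. This is impossible, since $\rho\le a$ and $\rho$ has a positive lower bound on the smooth compact boundary $\pa\Omega$. \eop

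\section{The proof of Theorem 1.1}

Suppose that $\gamma_j\to\infty$ and no $\Omega_j$ is a disc. By Lemma 3.3, $M\to0$. Place the origin at a highest point of $\overline\Omega$, so that $\Omega\subset\{y<0\}$. We shall show that near this point $\Omega$ is a long thin channel, and that such a channel cannot bend.

\medskip
{\em Step 1. The top of $\Omega$ is nearly flat.} Parametrize the outer boundary curve $z(s)$ by arclength, starting from the origin to the right. Its tangent angle satisfies $\vartheta(0)=0$ and $\vartheta'=-\kappa\ge-M$. Let $0<\beta\le\pi/2$. On an arc where $\vartheta$ passes from $0$ to $-\beta$, or from $\beta$ to $0$, while staying between these values, the height changes by at least $(1-\cos\beta)/M$. The total turning of the curve is $-2\pi$. Hence the curve reaches $y=-3$ at a first time $s_*$, and $\vartheta\ge-C\sqrt M$ on $[0,s_*]$.

Next we use Hopf's secant argument. The angle of $z(s_2)-z(s_1)$ has a continuous determination on the triangle $0\le s_1\le s_2\le s_*$ that equals $\vartheta$ on the diagonal. On the sides $s_1=0$ and $s_2=s_*$ the secant points into the closed lower half-plane, so its angle stays in $[-\pi,0]$. Hence $\vartheta(s_*)\le0$. Any positive value of $\vartheta$ must therefore be lost again within the strip $-3\le y\le0$, which gives $\vartheta\le C\sqrt M$ on $[0,s_*]$.

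The same holds to the left. So $\pa\Omega$ contains a graph $y=u(x)$ through the origin, with $|u'|\le C\sqrt M$ and with both ends at height $-3$. Let $x_1<0<x_2$ be the points nearest to $0$ with $u=-1$, and let $J=[x_1-2,x_2+2]$. The distance from $J$ to the ends of the graph tends to infinity.

\medskip
{\em Step 2. The domain is thin below this graph.} We claim that $\rho(z)(w(z)+G\rho(z)^2)\to0$ uniformly for $z$ on the graph over $J$. Otherwise there are such points $z$ and radii $r\le\rho(z)$ for which $r(w(z)+Gr^2)$ equals a small fixed $\eta>0$. Apply Lemma 3.1 to the tangent disc of radius $r$. Since $u'\to0$, the $C^{2,\alpha}$ bound gives $r\kappa(z)\to0$, and hence $rw(z)\to0$. Therefore $r\to(\eta/G)^{1/3}>0$. The limit of $w$ satisfies $w\ge0$, $\Delta w=g(0)<0$ and $w(z)=\pa_\nu w(z)=0$, again contradicting Hopf's lemma.

By Lemma 3.2, $u$ is the upper wall of a channel over $J$, and
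$$
\sup a\to0,\qquad \sup a|h|\to0 .
$$
Moreover, when magnified by $1/a(x)$ about any of its sections, the channel converges locally in $C^{2,\alpha}$ to a horizontal strip, uniformly in $x$.

\medskip
{\em Step 3. Conformal coordinates.} Let $s$ be the harmonic function in the channel that equals $\pm\pi/2$ on the upper and lower walls and is affine on the two ends. A bounded harmonic function in a strip with constant boundary values is affine. By compactness and the Schauder estimates, $a\nabla s\to(0,\pi)$ and $a^2D^2s\to0$ uniformly over $[x_1-1,x_2+1]$.

Choose $t$ so that $t+is$ is holomorphic. Over this interval the level curves of $s$ are graphs along which $t$ increases, so $t+is$ is injective there. Normalize $t$ so that it equals $-T$ and $T$ at $(x_1,-1)$ and $(x_2,-1)$. Then $T\to\infty$, and the inverse map $\Phi$ is defined on $[-T,T]\times[-\pi/2,\pi/2]$. Write $\Phi'=e^{\omega+i\phi}$. Uniformly,
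$$
e^\omega=(1+o(1))a/\pi,\qquad \phi=o(1),\qquad\nabla\omega=o(1).
$$
In the variables $(t,s)$ the equations are
\begin{gather*}
\Delta\omega=0,\qquad-\Delta h=e^{2\omega}g(\sigma),\qquad\eps^2\Delta\sigma=e^{2\omega}f(\sigma),\\
\pm\omega_s=he^\omega,\qquad h_s=0,\qquad\sigma=\bar\sigma\qquad\text{on }s=\pm\pi/2 .
\end{gather*}
This system is invariant under $s\mapsto-s$.

\medskip
{\em Step 4. The channel is straight.} For any function $v$ put $\hat v(t,s)=v(t,s)-v(t,-s)$, on $0\le s\le\pi/2$. Let $\bar\omega(t)$ be the mean of $\omega$ in $s$, and $A=e^{\bar\omega}$. We have $\bar\omega'=o(1)$, and the boundary condition gives $\bar\omega''=o(1)$. The positive function
$$
B(t,s)=\cosh\frac t4\,\sin\Big(\frac s2+\frac\pi8\Big)
$$
satisfies $\Delta B=-\frac3{16}B$, and $B_s\ge B/5$ on $s=\pi/2$. Also $\Delta(B/A)\le-\frac18B/A$ for large $j$. Define
$$
X=\sup\frac{|\hat\omega|}B,\qquad Y=\sup\frac{A|\hat h|}B,\qquad Z=\sup\frac{|\hat\sigma|}B,\qquad\beta=\frac1{\cosh(T/4)} .
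$$
The three quotients vanish on $s=0$ and are at most $C\beta$ on $t=\pm T$.

The function $\hat\omega$ is harmonic, and $|\hat\omega_s|\le CA|\hat h|+o(1)|\hat\omega|$ on $s=\pi/2$. Comparison with $B$ gives $X\le C(Y+\beta)$.

Next, $|\Delta\hat h|\le CA^2(|\hat\omega|+|\hat\sigma|)$, and $\hat h_s=0$ on $s=\pi/2$. Comparison with $B/A$ gives $Y\le C(\sup A)^3(X+Z)+C\beta$.

Finally, $\hat\sigma=0$ on $s=\pi/2$, and
$$
\eps^2\Delta\hat\sigma=e^{2\omega}\big(k\hat\sigma+O(|\hat\omega|)\big),\qquad k\ge\min_{[0,\bar\sigma]}f'>0 .
$$
At an interior positive maximum of $\pm\hat\sigma/B$ we have $\pm\Delta\hat\sigma<0$. Hence $Z\le C(X+\beta)$, with $C$ independent of $\eps$.

Since $\sup A\to0$, these three inequalities give $X\le C\beta$. It follows that
$$
|\phi_t(t,0)|=|\omega_s(t,0)|\le C\beta\cosh(t/4).
$$
Here we used the interior gradient estimate for $|t|\le T-1$, and $\nabla\omega=o(1)$ for the remaining $t$. Therefore $\int_{-T}^T|\phi(t,0)-\phi(0,0)|\,dt\le C$. The curve $\Phi(t,0)$ thus stays within distance $C\sup A=o(1)$ of its tangent line at $t=0$, and so does the upper wall. This line has slope $o(1)$. But the points $(x_1,-1)$, $(0,0)$ and $(x_2,-1)$, with $x_1<0<x_2$, cannot all lie within $o(1)$ of such a line. The theorem is proved. \eop

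\section{A curvature estimate for star-shaped solutions}

In Sections 5 and 6, $n\ge3$, $\Omega$ is star-shaped with respect to $0$, and we return to the original units. Put
$$
A=\max_{\pa\Omega}|x||H|\ge n-1,\qquad L=\max_{\overline\Omega}|x| .
$$

Let $P$ denote perimeter. A set $E$ is a {\em $\Lambda$-minimizer} in an open set $D$ if $P(E;D')\le P(F;D')+\Lambda|E\triangle F|$ whenever $E\triangle F\Subset D'\Subset D$. We take $E$ open and use the following facts from \cite[Chapters 21, 26, 28]{Ma}.
\begin{itemize}
\item[(M1)] If $x\in\pa E$, $B_{2r}(x)\subset D$ and $\Lambda r\le c$, then $E$ and its complement each have measure at least $cr^n$ in $B_r(x)$, and $P(E;B_r(x))\le Cr^{n-1}$.
\item[(M2)] If $E_j$ are $\Lambda_j$-minimizers and $\Lambda_j\to\Lambda$, a subsequence converges in $L^1_{\rm loc}$ to a $\Lambda$-minimizer $E$. The boundaries converge locally in Hausdorff distance, and the perimeter measures converge weakly.
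\item[(M3)] $\pa E$ is a $C^{1,\alpha}$ hypersurface outside a relatively closed set $\Sigma$ of Hausdorff dimension at most $n-8$, which is empty for $n\le7$. In (M2), near each point of $\pa E\setminus\Sigma$ the $\pa E_j$ are graphs converging in $C^1$.
\end{itemize}

\stm{Lemma 5.1}{$(i)$ $\Omega$ is a $(\sup_DA/|x|)$-minimizer in each open $D\Subset\R^n\setminus\{0\}$.

$(ii)$ If $4r\le|x_0|$ and $Ar\le\Lambda|x_0|$, then for every $k\in\R$ and $v=(\pm(h-k))_+$,
$$
\sup_{\Omega\cap B_r(x_0)}v\le C_\Lambda\Big(r^{-n}\int_{\Omega\cap B_{2r}(x_0)}v^2\Big)^{1/2}+C_\Lambda\mu r^2 .
$$

$(iii)$ $-A/|x|-C\mu L^2\le h\le A/|x|+C\mu$ in $\Omega$.}

\pf We use the classical calibration by the dilates of $\pa\Omega$. Extend $\nu$ to a unit vector field $Z$ on $\R^n\setminus\{0\}$, homogeneous of degree $0$. Then ${\rm div}\,Z(x)$ is the sum of the principal curvatures of the dilate through $x$, so $|{\rm div}\,Z|\le A/|x|$. Integrating $(1_\Omega-1_F)\,{\rm div}\,Z$ gives $(i)$.

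For $\varphi\in C_c^1(\R^n\setminus\{0\})$, integrating ${\rm div}(|\varphi|Z)$ gives $\int_{\pa\Omega}|\varphi|\le\int_\Omega(|\nabla\varphi|+A|\varphi|/|x|)$. The Sobolev inequality for $\varphi1_\Omega$ then yields
$$
\|\varphi\|_{L^{n/(n-1)}(\Omega)}\le C\int_\Omega\big(|\nabla\varphi|+A|\varphi|/|x|\big).
$$
With this inequality, Moser's iteration for the Neumann problem \eqref{h} gives $(ii)$.

Write $h=h_0+h_1$, where $h_0$ is harmonic and $h_1=0$ on $\pa\Omega$. Since $1/|x|$ is superharmonic, $|h_0|\le A/|x|$. Since $-G\le g\le Cf$ on $[0,\bar\sigma]$, we have $-C\mu L^2\le h_1\le C\mu(\bar\sigma-\sigma)$. This proves $(iii)$. \eop

\stm{Lemma 5.2}{If $\gamma_j\to\infty$, then $A_j$ is bounded.}

\pf Suppose $A_j\to\infty$, and let $A_j$ be attained at $x_j\in\pa\Omega_j$. Set
$$
r_j=\frac{|x_j|}{A_j},\quad E_j=\frac{\Omega_j-x_j}{r_j},\quad u_j(y)=r_jh_j(x_j+r_jy),\quad\lambda_j=\mu_jr_j^3 .
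$$
Then $-\Delta u_j=\lambda_jg(\sigma_j)$, and $u_j$ is the sum of the principal curvatures on $\pa E_j$. We may assume $u_j(0)=s\in\{1,-1\}$. Note that $\mu_jr_j=\mu_j^{2/3}\lambda_j^{1/3}=o(1+\lambda_j)$. By Lemma 5.1, in every fixed ball $E_j$ is a $(1+o(1))$-minimizer, and
$$
|u_j|\le1+o(1)\ \text{ on }\pa E_j,\qquad u_j\le1+o(1+\lambda_j)\ \text{ in }E_j .
$$
Hence $E_j\to E$, where $E$ is a $1$-minimizer in $\R^n$ and $0\in\pa E$. By (M1), $P(E;B_R)\le CR^n$ for $R\ge1$. If $\lambda_j\ge c$, then $r_j\to\infty$, and so $g(\sigma_j)\to g(0)<0$ in $E$.

\medskip
{\em Step 1. Local bounds.} Fix a small ball, centered at $y_0$, whose closure is disjoint from $\overline E$. For large $R$ let $\varphi=(R^2-|y-y_0|^2)_+^k$, with $k$ so large that $\Delta\varphi>0$ in $B_R(y_0)$ outside the small ball. By \eqref{green} and (M1),
$$
\int_{E_j}(-u_j)\Delta\varphi+\lambda_j\int_{E_j}\big(-g(\sigma_j)\big)\varphi=O(1).
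$$
The first term is at least $-C-o(\lambda_j)$. Hence $\lambda_j$ is bounded, say $\lambda_j\to\lambda$, and then $u_j1_{E_j}$ is bounded in $L^1_{\rm loc}$.

For $l>1$, the function $(-u_j-l)_+$ vanishes near $\pa E_j$ in any fixed ball, for large $j$. Its extension by zero therefore has Laplacian at least $-C\lambda_j$, and so is locally bounded. Consequently $u_j$ is locally bounded and has locally bounded Dirichlet integral. It converges locally uniformly in $E$ to a function $u\le1$ with $\Delta u=\lambda|g(0)|$. Moreover, $(-u-l)_+1_E\in H^1_{\rm loc}(\R^n)$ for all $l>1$.

\medskip
{\em Step 2. We have $\lambda=0$.} Test the equation with $(u_j+k)_+\zeta^2$, where $k\in\R$ and $\zeta\in C_c^1(\R^n)$, and pass to the limit. For $z=(u+k)_+$ we get
\begin{equation}\label{cacc}
\lambda|g(0)|\int_Ez\zeta^2+\frac12\int_E\zeta^2|\nabla z|^2\le2\int_Ez^2|\nabla\zeta|^2 .
\end{equation}
Choose $k$ so that $z\not\equiv0$. Since $z\le k+1$, we may take $\zeta=e^{-\delta|y|}$. This gives $\lambda|g(0)|\le2(k+1)\delta^2$ for every $\delta>0$.

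\medskip
{\em Step 3. We have $u\ge-1$.} Fix $l=1+2\delta>1$. The function $v=(-u-l)_+1_E$ is subharmonic in $\R^n$. We first show that it grows at most logarithmically.

Let $\chi\ge0$ be smooth and radial, with integral $1$, supported in $B_2$ and positive on $\overline B_1$. Put $\chi_R=R^{-n}\chi(\cdot/R)$. By Newton's theorem, $\chi_{2R}-\chi_R=\Delta\varphi_R$ with $\varphi_R$ supported in $B_{4R}$ and $|D^2\varphi_R|\le CR^{-n}$. The limit of \eqref{green} gives $|\int_Eu(\chi_{2R}-\chi_R)|\le C$ for $R\ge1$. Summing over dyadic $R$ and using $u\le1$, we get $\int_E|u|\chi_R\le C\log R$ for $R=2,4,8,\dots$. Hence
\begin{equation}\label{log}
\sup_{B_R}v\le C\log R\qquad(R\ge2).
\end{equation}

Now let $\psi=\min\{(u+l)_+,\delta\}$ in $E$ and $\psi=\delta$ outside $E$. By Step 1, $\psi\in H^1_{\rm loc}(\R^n)$. For $0\le t\le\delta/2$ we have $(u+l-t)_+\le C_\delta(\psi-t)_+$ in $E$. So \eqref{cacc} implies
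$$
\int_{\R^n}\zeta^2|\nabla(\psi-t)_+|^2\le C_\delta\int_{\R^n}(\psi-t)_+^2|\nabla\zeta|^2 .
$$
De Giorgi's iteration over the levels $t\in[0,\delta/2]$ gives $c_\delta>0$ such that $|\{\psi>0\}\cap B_R|\le c_\delta R^n$ implies $\psi\le\delta/2$ a.e.\ in $B_{R/2}$. That conclusion is false for every $R$, by (M1) at the origin.

Since $v=0$ where $\psi>0$, the zero set of $v$ therefore has measure at least $c_\delta R^n$ in every $B_R$. The mean value inequality gives $\sup_{B_R}v\le(1-c'_\delta)\sup_{B_{3R}}v$ with $c'_\delta>0$. Together with \eqref{log}, this forces $v=0$.

\medskip
{\em Step 4. Conclusion.} We now know that $u$ is harmonic and $|u|\le1$. Lemma 5.1$(ii)$ at the origin gives, for $k<1$,
$$
1-k\le C(1-k)\,\big|\{su>k\}\cap E\cap B_2\big|^{1/2}.
$$
So $u=s$ on a set of positive measure, and hence on a component $U$ of $E$. The set $\Gamma=\pa U\setminus\Sigma$ is nonempty, because $\pa U$ separates $\R^n$. Near each point of $\Gamma$ the sets $E$ and $U$ coincide, and $u_j\to s$ uniformly by Lemma 5.1$(ii)$. Thus $\Gamma$ is a smooth hypersurface with $H=s$.

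Let $\varphi\ge0$ have compact support in $\Gamma$. Displace $\Gamma$ by $-st\varphi\nu$ for small $t>0$, obtaining a set $F$. Then $F$ is a subset of $E$ if $s=1$, and a superset if $s=-1$. Since $E$ is a $1$-minimizer, the displacement does not decrease the perimeter minus $s$ times the volume. The first variation of this functional vanishes. Its second variation gives, with $I\!I$ the second fundamental form,
$$
\int_\Gamma|\nabla\varphi|^2\ge\int_\Gamma|I\!I|^2\varphi^2\ge\frac1{n-1}\int_\Gamma\varphi^2 .
$$
As $\mathcal H^{n-3}(\Sigma)=0$, the area bounds in (M1) allow us to cut off $\Sigma$ at arbitrarily small cost. Since the area grows polynomially, we may then take $\varphi=e^{-\delta|y|}$. For small $\delta$ this is a contradiction. \eop

\section{The proof of Theorem 1.2}

Let $\Omega_j$ be star-shaped solutions with $\gamma_j\to\infty$. We show that a subsequence consists of balls, which proves the theorem.

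By Lemmas 5.1 and 5.2, all dilates of $\Omega_j$ are locally $\Lambda$-minimizers in $\R^n\setminus\{0\}$, with uniform constants. Covering dyadic annuli and using (M1), we get
\begin{equation}\label{area}
P(\Omega_j;B_r(0))\le Cr^{n-1}\qquad(r>0).
\end{equation}
By (M1) at a farthest boundary point, $\Omega_j/L_j$ converges in measure to a set of positive volume. If $L_j\to\infty$, then $g(\sigma_j)\to g(0)<0$ in this set, contradicting $\int g(\sigma_j)=0$. Hence $c\le L_j\le C$. Lemma 5.1$(iii)$ now gives $|h_j|\le C/|x|$.

It remains to control the solution near the origin, which may approach $\pa\Omega_j$. We use the theorem of Delgadino and Maggi \cite[Theorem 1]{DM}: a set of finite perimeter and finite volume with constant distributional mean curvature is, up to a null set, a finite union of balls of equal radii with disjoint interiors.

\stm{Lemma 6.1}{Let $r_j,N_j>0$ satisfy $r_jN_j\le C$ and $\mu_jr_j^2/N_j\to0$. Suppose that $u_j=h_j(r_j\,\cdot)/N_j$ satisfies $|u_j(y)|\le C(|y|^{-1}+|y|^{-1/2})$. Then, along a subsequence, $\Omega_j/r_j\to E$ in $\R^n\setminus\{0\}$ and $u_j\to u$, where $u$ is constant on each component of $E$. Each bounded component has the form $B\setminus\{0\}$ for a ball $B$ with $0\in\overline B$. In that case $E$ contains no ball $B'$ with $B'\cap B=\emptyset$ and $0\in\overline{B'}$.}

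\pf We have $\Delta u_j\to0$ uniformly, so the limit $u$ exists and is harmonic. For $t>0$, the function $\min\{(\pm u_j-t)_+,1/t\}$ is bounded and supported in a fixed ball. Testing the equation with it shows that the Dirichlet integral of $u_j$ over $\{t<|u_j|<t+1/t\}$ tends to $0$. Thus $\nabla u=0$ wherever $u\ne0$, and $u$ is constant on each component.

Let $U$ be a bounded component. The boundary of $\Omega_j/r_j$ has $H=r_jN_ju_j$. As in Step 4 above, $\pa U\setminus(\Sigma\cup\{0\})$ is therefore smooth and has constant mean curvature. Since $\mathcal H^{n-2}(\Sigma\cup\{0\})=0$, the bounds (M1) and \eqref{area} allow us to cut off this set in the first variation formula. So the theorem of Delgadino and Maggi applies to $U$. As $U$ is open and connected, (M1) shows that $U=B\setminus\{0\}$ for one ball $B$. Star-shapedness gives $tE\subset E$ for $0<t\le1$, so $0\in\overline B$.

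A second ball $B'$ as in the statement would be tangent to $B$ at $0$. For $y\in\pa B$ tending to $0$, the complement of $E$ would then have measure $o(|y|^n)$ in $B_{c|y|}(y)$. This contradicts (M1). \eop

Apply the lemma first with $r_j=N_j=1$. The limit is nonempty and bounded, so $\Omega_j$ converges to a single ball $B_0$ with $0\in\overline B_0$.

Next let $x_j$ maximize $|x|^{1/2}|h_j(x)|$ over $\overline\Omega_j$, and take $r_j=|x_j|$ and $N_j=|h_j(x_j)|$. Evaluation at a farthest point gives $r_j^{1/2}N_j\ge c$. Also $r_j\le C$, $r_jN_j\le C$ and $|u_j|\le|y|^{-1/2}$, so Lemma 6.1 applies. Since $|u_j(x_j/r_j)|=1$, Lemma 5.1$(ii)$ shows that $u\not\equiv0$. A component on which $u\ne0$ is bounded, and so has the form $B\setminus\{0\}$.

If $r_j\to0$, then by star-shapedness $E$ also contains the cone $\bigcup_{t>0}t(B_0\setminus\{0\})$. This cone is connected and unbounded, so it is disjoint from $B$. Taking $B'=B_0$ contradicts Lemma 6.1. Hence $r_j\ge c$, and therefore
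$$
|h_j(x)|\le C|x|^{-1/2}\qquad\text{in }\overline\Omega_j .
$$

Since $n/2<n-1$, this bound and \eqref{area} give $\int_{\pa\Omega_j}|H|^n\le C$. By (M2) and \eqref{area}, the area measures of $\pa\Omega_j$ converge weakly in $\R^n$ to that of $\pa B_0$. Thus the mean curvatures are bounded in $L^p$ with $p>n-1$, and the limit is a smooth hypersurface with multiplicity one. By Allard's regularity theorem \cite{All}, the $\pa\Omega_j$ are graphs over $\pa B_0$ converging in $C^{1,\alpha}$. Lemma 2.2 completes the proof. \eop

\section{The proof of Theorem 1.3}

Write $x=(x',z)\in\R^{n-1}\times\R$ and $r=|x'|$. Put $N=n-2$, $s_N=|\mathbb S^N|$ and $2^*=2n/N$. Let $\cK$ be the region containing the $z$-axis and bounded by the catenoid $r=r(z)$, where
$$
rr''=N(1+r'^2),\qquad r(0)=1,\qquad r'(0)=0 .
$$
Let $\cK^\pm=\cK\cap\{\pm z>0\}$. Define the conductance $\cC$ as the minimum of $\int_\cK|\nabla\varphi|^2$ among functions with $\varphi-1\in L^{2^*}(\cK^+)$ and $\varphi\in L^{2^*}(\cK^-)$. The minimizer $\varphi_0$ is harmonic, has zero Neumann data and satisfies $0\le\varphi_0\le1$. Its flux through $\{z=0\}$ equals $\cC$.

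\stm{Lemma 7.1}{If $n\ge6$, then $\theta:=s_N/((n-1)\cC)<1$.}

\pf Since $(r^2)''\ge2N$, $\cK$ contains the hyperboloid $\{r^2<1+Nz^2\}$. Let $a^2=1+1/N$, and use the coordinates $r=a\cosh\xi\sin\phi$, $z=a\sinh\xi\cos\phi$. The hyperboloid is $\{\xi\in\R,\ 0\le\phi<\phi_0\}$, where $\sin\phi_0=1/a$. These coordinates are conformal in the $(r,z)$-plane. Dropping the $\phi$-derivative and applying the Cauchy--Schwarz inequality in $\xi$, we obtain
$$
\cC\ge s_N\int_0^{\phi_0}(a\sin\phi)^Nd\phi\Big/\int_\R\cosh^{-N}\xi\,d\xi .
$$
For $N\ge4$ the denominator is at most $4/3$. By Jensen's inequality,
$$
(N+1)\int_0^{\phi_0}(a\sin\phi)^Nd\phi=\int_0^1\frac{(N+1)t^N\,dt}{\sqrt{a^2-t^2}}\ge\Big(\frac1N+\frac2{N+3}\Big)^{-1/2}\ge\sqrt{\frac{28}{15}}>\frac43 .
$$
The assertion follows. \eop

We now construct the solution by Schauder's fixed point theorem.

\medskip
{\em Step 1. Parameters.} For $0<R_1<R_s$ let $R^*(R_1)>R_s$ be the unique solution of $\cG(R^*)=-2\cG(R_1)$. It is continuous, and tends to $R_s$ as $R_1\to R_s$. By Lemma 7.1 there are $0<R_-<R_+<R_s$ such that $R_1/R^*(R_1)-1+\theta$ is negative at $R_-$ and positive at $R_+$. Let
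$$
R_1\in[R_-,R_+],\qquad R_0=R^*(R_1)+\xi,\qquad\tau=\frac{R_1\cG(R_1)}{s_N}+\zeta,\qquad|\xi|,|\zeta|\le\delta_0 .
$$
Here $\delta_0$ is small and fixed, so that $R_0>R_s$ and $\tau\ge c$. Put $\eps=(\tau\mu)^{1/N}$ and $\delta=\mu^{1/(2n)}$.

Fix $\bar R>2\max R_0$. Let $\mathcal X$ be the closed convex set of $\chi=(\chi_0,\chi_1,\chi_2)\in C([0,\bar R])^3$ such that $|\chi_0|,|\chi_1|\le\delta$ on $[\delta,\bar R]$ and $|\chi_2|\le\delta$ everywhere. Let $\Pi$ be truncation to a fixed compact interval of $(0,\infty)$ whose interior contains all the values $(n-1)/R_0$ and $(n-1)/R_1$. Define
$$
k_0=\Pi\Big(\frac{n-1}{R_0}+\chi_0\Big),\qquad k_i=\Pi\Big(\frac{n-1}{R_1}+\chi_i\Big)\quad(i=1,2).
$$
Below, all estimates as $\mu\to0$ are uniform in $(\chi,R_1,\xi,\zeta)$.

\medskip
{\em Step 2. The domain.} Suppose that the normal of a hypersurface of revolution has radial component $\psi(r)$. Then $H=r^{-N}(r^N\psi)'$ and $|dz/dr|=\psi/\sqrt{1-\psi^2}$. Take
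$$
\psi_i=r^{-N}\Big(\eps^N+\int_\eps^rk_it^Ndt\Big)\quad(i=0,1),\qquad\psi_2=r^{-N}\int_0^rk_2t^Ndt .
$$
We have $\psi_0=(\eps/r)^N+r/R_0+O(\delta)$, and the same formula holds for $\psi_1$ with $R_1$. Also $\psi_2=r/R_1+O(\delta)$. Moreover $\psi_i'=k_i-N\psi_i/r$. It follows that $0<\psi_i<1$ from the initial radius ($\eps$ or $0$) up to a first radius $r_i$, at which $\psi_i=1$ and $\psi_i'\ge c$. Here $r_0=R_0+o(1)$ and $r_1,r_2=R_1+o(1)$.

Start at $r=r_0$, $z=0$, and follow piece $0$ upward to the neck $r=\eps$, reached at a height $z_0$. Follow piece $1$ upward to $r=r_1$. Close the surface with the cap given by $\psi_2$, dilated by the factor $\lambda=r_1/r_2$. Finally, reflect in $\{z=0\}$. The result is an embedded $C^{1,1}$ sphere, and we call its interior $\Omega$. Put
$$
\Omega_0=\Omega\cap\{|z|<z_0\},\quad\Omega_1=\Omega\cap\{z>z_0\},\quad S=\pa\Omega\cap\{z>z_0\},\quad D=\Omega\cap\{z=z_0\}.
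$$

As $\mu\to0$, $\Omega_0$ and $\Omega_1$ approach tangent balls of radii $R_0$ and $R_1$, in $C^1$ away from the necks. Magnified by $1/\eps$ about the center of $D$, $\Omega$ converges locally in $C^{1,\alpha}$ to $\cK$. Near $D$, each $\Omega_i$ has the form $|z-z_0|>Z_i(r)$, with $Z_i$ nondecreasing and $0\le Z_i\le Cr$. Move from any point there diagonally to the axis, away from $D$, and then along the axis. Along this path the distance to $\pa\Omega_i$ is at least a fixed multiple of the length travelled. So the $\Omega_i$ are John domains with uniform constants, and they satisfy a uniform Sobolev--Poincar\'e inequality \cite{Bo}.

\medskip
{\em Step 3. The pressure.} Let $\sigma$ solve \eqref{1.1}, \eqref{1.3} in $\Omega$. In each limiting ball, $\sigma$ converges to a bounded solution that equals $\bar\sigma$ on the boundary except at the points of tangency. The limit is thus the radial solution in that ball. Hence
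$$
F_1:=\int_\Omega g(\sigma)=2\cG(R_1)+\cG(R_0)+o(1).
$$
Fix a smooth radial function $\iota$ with integral $1$, supported in $B_{R_s/2}$. Solve
$$
-\Delta h=\mu\big(g(\sigma)-F_1\iota\big)\ \text{ in }\Omega,\qquad\pa_\nu h=0\ \text{ on }\pa\Omega .
$$
Let $m_i$ be the mean of $h$ over $\Omega_i$, and normalize $h$ by $m_0=(n-1)/R_0$.

Put $e=\|\nabla h\|_{L^2(\Omega)}$. Then $\|h-m_i\|_{L^{2^*}(\Omega_i)}\le Ce$. The Poincar\'e inequality in the ball of radius $\eps/2$ about the center of $D$ gives $|m_1-m_0|\le C\eps^{-N/2}e$. Testing the equation with $h-m_0$ gives $e^2\le C\mu(e+|m_1-m_0|)$. Consequently $e\le C\eps^{N/2}$ and $|m_1-m_0|\le C$. Let $d$ be $\eps$ plus the distance to the nearer neck center. Moser's iteration on balls of radius comparable to $d$ yields
\begin{equation}\label{decay}
|h-m_i|\le C(\eps/d)^{N/2}+C\mu\qquad\text{in }\Omega_i .
\end{equation}

After magnification by $1/\eps$, $h$ converges, locally uniformly up to the boundary, to a harmonic function in $\cK$ with zero Neumann data and finite energy. Its difference from $m_0+(m_1-m_0)\varphi_0$, with the limiting values of $m_i$, belongs to $L^{2^*}(\cK)$. A cut-off argument shows that this difference is zero. Since $\int_Dh_z=\mu\int_{\Omega_1}g(\sigma)$ and $\eps^N=\tau\mu$, we conclude that $\cC(m_1-m_0)=\cG(R_1)/\tau+o(1)$. Together with \eqref{decay}, this also gives
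\begin{equation}\label{range}
m_0-o(1)\le h\le m_1+o(1)\qquad\text{in }\Omega .
\end{equation}
In particular,
$$
F_2:=m_1-\frac{n-1}{R_1}=\frac{n-1}{R_0}-\frac{n-1}{R_1}+\frac{\cG(R_1)}{\cC\tau}+o(1).
$$
For $\xi=\zeta=0$ the main term equals $\frac{n-1}{R_1}\big(R_1/R^*(R_1)-1+\theta\big)$.

Testing the equation in $\Omega_1$ with $z-z_0$, we also get
$$
\int_Sh\nu_z=\int_{\Omega_1}h_z+\int_Dh=\mu\int_{\Omega_1}(z-z_0)g(\sigma)+O(\eps^{N+1})=\mu\big(R_1\cG(R_1)+o(1)\big).
$$
Hence
$$
F_3:=\frac1\mu\Big(s_N\eps^N-\int_Sh\nu_z\Big)=s_N\zeta+o(1).
$$
For $\delta_0$ small and then $\mu$ small, it follows that
\begin{equation}\label{signs}
\mp F_1>0\ \text{ at }\xi=\pm\delta_0,\qquad\pm F_2>0\ \text{ at }R_1=R_\pm,\qquad\pm F_3>0\ \text{ at }\zeta=\pm\delta_0 .
\end{equation}

\medskip
{\em Step 4. The fixed point.} For $i=0,1$ let $\tilde\chi_i(r)$ be the value of $h-m_i$ on piece $i$ at radius $r$. Let $\tilde\chi_2(r)$ be the value of $h-m_1$ on the dilated cap at radius $\lambda r$. Extend these functions continuously by constants to $[0,\bar R]$. Where $d\ge\delta$, the right side of \eqref{decay} is at most $C\mu^{1/4}\le\delta$. So $\tilde\chi\in\mathcal X$.

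Consider the map
$$
(\chi,R_1,\xi,\zeta)\longmapsto(\tilde\chi,\ R_1-F_2,\ \xi+F_1,\ \zeta-F_3),
$$
with the last three components truncated to their intervals. Fix a small $\mu$. The domain depends continuously on the arguments in $C^{1,\alpha}$, and $h$ is bounded in $C^{1,\alpha}$. The pieces of the profile are uniformly $\frac12$-H\"older functions of $r$, since $\psi_i'\neq0$ where $\psi_i=1$. So the map is continuous and has relatively compact range. By Schauder's theorem it has a fixed point, and \eqref{signs} forces $F_1=F_2=F_3=0$ there.

At the fixed point, $-\Delta h=\mu g(\sigma)$ and $m_1=(n-1)/R_1$. By \eqref{range}, the truncation $\Pi$ is inactive. Thus $H=h$ on pieces $0$ and $1$, while $H=h/\lambda$ on the cap. The divergence theorem on $S$ gives $\int_SH\nu_z=s_N\eps^N$. Comparing this with $F_3=0$, we find
$$
\Big(1-\frac1\lambda\Big)\int_{\rm cap}h\nu_z=0 .
$$
The integral is positive, so $\lambda=1$. Hence $H=h>0$ on all of $\pa\Omega$. Alternating the Schauder estimates for the mean curvature equation and for $\sigma$ and $h$ shows that $\pa\Omega$, $\sigma$ and $h$ are smooth. With $p=h/\mu$ we obtain a solution of \eqref{1.1}--\eqref{1.5}, and it has the shape described in Step 2. \eop

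\noindent{\bf Remark 7.1}.\ \ Testing the definition of $\cC$ with functions of $z$ alone gives $\theta\ge2/N$. So the inequality of Lemma 7.1 fails for $n=3,4$, and this construction gives no solution in those dimensions.

\end{document}
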